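\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{tha}{Theorem A}
\newtheorem*{thb}{Theorem B}
\newtheorem*{thm}{Main Theorem}

\newcommand{\LL}{\mathscr L}
\newcommand{\BB}{\mathcal B}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\kb}{\overline k}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\slo}{sl}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Nevbir}{Nev_{bir}}
\DeclareMathOperator{\NevEF}{Nev_{EF}}
\DeclareMathOperator{\NevFW}{Nev_{FW}}
\DeclareMathOperator{\Nevabs}{Nev_{abs}}
\allowdisplaybreaks

\begin{document}
\title[Exact formulas for the birational Nevanlinna constant]
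{Two exact formulas for the birational Nevanlinna constant and their
consequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ru and Vojta bounded the birational Nevanlinna constant by their
Evertse--Ferretti Nevanlinna constant. We replace this inequality by two
equalities. The birational constant is given by a minimax formula in
Faltings--W\"ustholz slopes. For a nef and big line sheaf over a number field,
it is also the exact exponent of approximation by algebraic points almost all
of whose conjugates behave alike. We deduce that it is subadditive in the
divisor, and we determine the range of its ratio to the Evertse--Ferretti
constant.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $X$ be a complete variety of dimension $n$ over a field $k$ of
characteristic zero. Let $\LL$ be a line sheaf on $X$, put
$R_N=H^0(X,\LL^N)$, and assume that $\dim R_N>1$ for some $N>0$. Let $D$ be an
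effective $\RR$-Cartier divisor on $X$. Fix a birational morphism
$\pi\colon Y\to X$, with $Y$ smooth and projective, such that
$$\pi^*D=d_1E_1+\dots+d_qE_q\;,\qquad d_i>0\;,$$
where the $E_i$ are distinct prime divisors with simple normal crossings. We
exclude the trivial case $q=0$. For a finite family $\BB$ of nonzero sections,
$(\BB)$ denotes the sum of their divisors.

Ru and Vojta \cite{RV1,RV2} attached two constants to $\LL$ and $D$.

\begin{definition}\label{def_old}
Let $N\in\mathbb Z_{>0}$ and $\mu\in\RR_{>0}$. Say that a collection of finite
families $\BB\subseteq R_N\setminus\{0\}$ \textbf{dominates} $\mu ND$ if there
is a proper birational morphism $\phi\colon Y'\to X$ such that, near each point
of $Y'$, one of the divisors $\phi^*(\BB)-\mu N\phi^*D$ is effective.

A triple $(N,V,\mu)$ is \textbf{admissible} if $V\subseteq R_N$ is a subspace
of dimension $>1$ whose bases dominate $\mu ND$. The infimum of $(\dim V)/\mu$
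over admissible triples is $\Nevbir(\LL,D)$.

The constant $\NevEF(\LL,D)$ is the infimum of $(n+1)/\mu$ over the pairs
$(N,\mu)$ for which the bases of all $(n+1)$-dimensional base-point-free
subspaces of $R_N$ together dominate $\mu ND$. An empty infimum is $+\infty$.
\end{definition}

They proved the following two theorems. Here and below, $S$ is a finite set of
places containing the archimedean ones.

\begin{tha}[\cite{RV1}]
Suppose that $k$ is a number field and $X$ is projective, and let
$\epsilon>0$. Then
$m_S(x,D)\le(\Nevbir(\LL,D)+\epsilon)h_\LL(x)+O(1)$ for the points $x\in X(k)$
outside some proper Zariski-closed subset.
\end{tha}

\begin{thb}[{\cite[Main Theorem]{RV2}}]
Suppose that $k$ is a number field, $X$ is geometrically integral, and $\LL$ is
big. Then $\Nevbir(\LL,D)\le\NevEF(\LL,D)$.
\end{thb}

(Bigness is not assumed in \cite{RV2}, but it is needed; see
Section~\ref{example}.)

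Theorem B leaves open what $\Nevbir$ actually is, and how far it is from being
the best constant. We answer these questions in terms of two further constants.
The first is geometric. For a subspace $V\subseteq R_N$, put
$$\deg_iV=\sum_{j\ge1}\dim\{s\in V:\ord_{E_i}s\ge j\}\;.$$

\begin{definition}\label{def_fw}
For $w\in\RR_{\ge0}^q$ let
$$\theta(\LL,w)=\sup_{N>0}\ \sup_{0\ne V\subseteq R_N}
  \frac{\sum_iw_i\deg_iV}{N\dim V}\;.$$
The \textbf{Faltings--W\"ustholz Nevanlinna constant} is
$$\NevFW(\LL,D)=\sup_w\frac{\sum_iw_id_i}{\theta(\LL,w)}\in(0,+\infty]\;,$$
where $w$ runs over the vectors for which the numerator is positive.
\end{definition}

Here $V$ may depend on $w$, whereas in Definition~\ref{def_old} one space $V$
must serve everywhere. Since $\theta$ is nondecreasing in each $w_i$, adding
divisors $E_i$ with $d_i=0$ does not change $\NevFW$.

The second constant is arithmetic. The absolute Subspace Theorem
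\cite[\S\,3]{EF13} concerns algebraic points whose conjugates all satisfy the
same inequalities. We ask this of almost all conjugates.

\begin{definition}\label{def_abs}
Let $k$ be a number field, let $X$ be projective and geometrically integral,
and let $\LL$ be big. A sequence $(x_j)$ in $X(\kb)$ is \textbf{$S$-uniform} if
\begin{enumerate}
\item each proper closed subset of $X$ contains only finitely many terms, and
$h_\LL(x_j)\to\infty$; and
\item for each $v\in S$ and each Cartier divisor $G$ there is a real number
$\alpha_v(G)$ such that, for every $\epsilon>0$, the proportion of the
$k$-conjugates $x'$ of $x_j$ satisfying
$$|\lambda_{G,v}(x')-\alpha_v(G)h_\LL(x_j)|\le\epsilon h_\LL(x_j)$$
tends to $1$. Here $\lambda_G$ is a Weil function for $G$.
\end{enumerate}
Extend $\alpha_v$ linearly to $\RR$-Cartier divisors. The \textbf{absolute
Nevanlinna constant} $\Nevabs(\LL,D)$ is the supremum of
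$\sum_{v\in S}\alpha_v(D)$ over all $S$ and all $S$-uniform sequences.
\end{definition}

A sequence of rational points satisfying (1) has an $S$-uniform subsequence,
along which $m_S(x_j,D)/h_\LL(x_j)\to\sum_v\alpha_v(D)$.

\begin{thm}
{\rm(a)} Over any field of characteristic zero,
$$\Nevbir(\LL,D)=\NevFW(\LL,D)\;.$$

{\rm(b)} If $k$ is a number field, $X$ is projective and geometrically
integral, and $\LL$ is nef and big, then
$$\Nevbir(\LL,D)=\Nevabs(\LL,D)\;.$$
Moreover, for every $S$ with $\#S\ge q$, some $S$-uniform sequence attains
this value.
\end{thm}

Note that $\NevEF(\LL,D)$ can be finite only if $\LL$ is semiample. So, for
projective $X$, part (b) applies whenever Theorem B has content. It says that
$\NevEF$ can be replaced in Theorem B by \emph{any} constant that bounds
approximation along uniform sequences, and by no other. We also obtain the
following corollaries.

\begin{corollary}\label{cor_ef}
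If $\LL$ is big and semiample, then
$$\Nevbir(\LL,D)\le\NevEF(\LL,D)\le(n+1)\Nevbir(\LL,D)\;.$$
Every ratio in $[1,n+1]$ occurs on $\PP^n$.
\end{corollary}

\begin{corollary}\label{cor_convex}
Let $\LL'$ and $D'$ satisfy the same standing assumptions as $\LL$ and $D$.
Then, however $D$ and $D'$ meet,
\begin{gather*}
\Nevbir(\LL,D+D')\le\Nevbir(\LL,D)+\Nevbir(\LL,D')\;,\\
\Nevbir(\LL\otimes\LL',D)^{-1}\ge\Nevbir(\LL,D)^{-1}+\Nevbir(\LL',D)^{-1}\;.
\end{gather*}
\end{corollary}

Theorem~\ref{thm_sop} below strengthens Theorem B in its original form: it
allows base points, and it requires only averaged inequalities.

Part (b) does not say that Theorem A is optimal for rational points; that fails
already on elliptic curves. The degrees of our points may be unbounded. We do
not know whether (b) remains true with ``all conjugates'' in place of ``almost
all,'' and we do not prove it for big line sheaves that are not nef.

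Earlier work gives upper bounds. The constant $\Nevbir$ is bounded by beta
constants in \cite{RV1,Voj}, and, for the rank b-divisor of a family of
hypersurfaces, by Ru and Wang \cite{RW}. Related inequalities in subgeneral
position appear in \cite{HL,NC}. We know of no earlier exact formula for
$\Nevbir$.

The slopes in Definition~\ref{def_fw} are those of Faltings and W\"ustholz
\cite{FW}; McKinnon and Roth \cite{MR} also applied them to orders of
vanishing. The closest precedents for (b) are the determination of the
successive infima of twisted heights on a vector space
\cite[\S\,16]{EF13}, and Balla\"y's theorem \cite{Bal} that an essential
minimum equals an asymptotic maximal slope. The former fixes the linear system
and the latter fixes the metric, whereas here both must vary. As in \cite{Bal}
and \cite{BDPP}, we use complete intersections near the boundary of the big
cone.

Section~\ref{prelim} collects facts on slopes and twisted heights.
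Sections~\ref{sec_fw} and~\ref{sec_abs} prove parts (a) and (b) of the Main
Theorem. Section~\ref{apps} contains the applications, and
Section~\ref{example} shows that Theorem B fails without bigness.

\section{Multi-filtered spaces and their twisted heights}\label{prelim}

\subsection{Slopes}

A \textbf{weight function} on a finite-dimensional $k$-vector space $V$ is a
map $\omega\colon V\to\RR\cup\{\infty\}$, infinite exactly at $0$, such that
each set $\{\omega\ge t\}$ is a subspace. A basis is \textbf{adapted} if each
of these subspaces is spanned by part of it. The sum of $\omega$ over a basis
is largest when the basis is adapted; this largest value is $\deg_\omega V$.
Thus $\deg_i$ corresponds to $\omega=\ord_{E_i}$. Subspaces, quotients, and
tensor products inherit weight functions.

If $V$ carries a finite family of weight functions, we write $\deg V$ for the
sum of their degrees and $\slo V=\deg V/\dim V$ for the \textbf{slope}. The
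least slope of a nonzero quotient is $\slo_{\min}V$. We use two standard
consequences of the Harder--Narasimhan filtration. First, a subspace $U$ of
maximal slope has $\slo_{\min}U=\slo U$. Second, for $t\in\RR$ there is a
largest subspace $V^{>t}$ that is zero or has $\slo_{\min}>t$, and it maximizes
$\deg U-t\dim U$ among all subspaces $U$.

\begin{theorem}[Faltings--W\"ustholz {\cite[\S\,4]{FW}}; see also \cite{Fal}]
\label{tensor}
For nonzero spaces $V$ and $V'$ with weight functions indexed by the same
finite set,
$\slo_{\min}(V\otimes V')=\slo_{\min}V+\slo_{\min}V'$.
\end{theorem}

Let $V$ and $V'$ be nonzero spaces of sections of line sheaves on $X$, with
weight functions that are nonnegative multiples of the $\ord_{E_i}$. Write
$VV'$ for the span of the products, and define $V^m$ similarly. The surjection
$V\otimes V'\to VV'$ does not decrease weights, so
\begin{equation}\label{eq_product}
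\slo_{\min}(VV')\ge\slo_{\min}V+\slo_{\min}V'\;,\qquad\slo_{\min}V\ge0\;.
\end{equation}

Intersecting with an ample class on $Y$ shows that $\ord_{E_i}s=O(m)$ for
$0\ne s\in R_m$. Hence $\theta(\LL,w)$ is finite and continuous in $w$.

\subsection{Fujita approximation}

\begin{theorem}[Chen--Ikoma \cite{CI}]\label{fujita}
Let $K/k$ be a finitely generated field extension, and let
$A=\bigoplus A_mT^m\subseteq K[T]$ be a graded $k$-algebra with $A_m\ne0$ for
all large $m$. Assume that $A$ lies in a finitely generated graded subalgebra
of $K[T]$ whose part of degree zero is $k$. Let $d$ be the transcendence degree
of the field of fractions of degree zero of $A$. Then
$\lim d!\dim A_m/m^d$ exists in $(0,\infty)$. Moreover, given $\eta>0$, every
sufficiently divisible $N$ satisfies
$$\dim(A_N)^m\ge(1-\eta)\dim A_{Nm}\qquad\text{for all large $m$}\;.$$
\end{theorem}

This is Theorem~5.2 in the arXiv version of \cite{CI}, where $A$ is
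approximated by finitely generated subalgebras. The form above follows because
the $N$th Veronese subalgebra of such an algebra is generated in degree one
when $N$ is sufficiently divisible.

\subsection{Twisted heights}\label{twisted}

Now let $k$ be a number field. Normalize the absolute values $\|\cdot\|_v$ so
that they give the absolute height, and fix an extension of each to $\kb$. Let
$V$ carry weight functions $\omega_v$ ($v\in S$), with adapted bases $\BB_v$.
For $v\notin S$ let $\BB_v$ be one fixed basis $\BB$, with all weights zero.
For $\tau\ge0$ and a nonzero $k$-linear map $\ell\colon V\to\kb$, put
$$h_\tau(\ell)=\sum_v\avg_\sigma\max_{s\in\BB_v}
  \bigl(\log\|\sigma\ell(s)\|_v+\tau\omega_v(s)\bigr)\;,$$
where the average is over $\sigma\in\operatorname{Gal}(\kb/k)$.

\begin{theorem}[Evertse--Schlickewei \cite{ES}; see {\cite[Thm.~2.1]{EF13}}]
\label{subspace}
Let $c<\slo V$. There are a number $\tau_0$ and finitely many nonzero elements
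of $V$ such that, if $\tau\ge\tau_0$ and $h_\tau(\ell)\le c\tau$, then $\ell$
vanishes on one of these elements.
\end{theorem}

This is the absolute parametric Subspace Theorem with parameter $e^\tau$,
after the mean weight is subtracted at each place. For $\dim V=1$ it follows
from the product formula. The next lemma is also known \cite[\S\,16]{EF13}.

\begin{lemma}\label{lem_min}
If $\slo_{\min}V>0$, then $\inf_{\ell\ne0}h_\tau(\ell)\to\infty$ as
$\tau\to\infty$.
\end{lemma}

\begin{proof}
Otherwise $h_{\tau_j}(\ell_j)$ is bounded above for some $\ell_j\ne0$ and
$\tau_j\to\infty$. Let $U$ be a maximal subspace on which infinitely many
$\ell_j$ vanish, and view these as maps on $V/U$. An element of weight $t$ in
$V/U$ is the image of a combination of elements of $\BB_v$ of weight $\ge t$,
so their twisted heights are still bounded above. Since $\slo(V/U)>0$,
Theorem~\ref{subspace} contradicts the maximality of $U$.
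\end{proof}

Let $V_v=V\otimes k_v$. For $v\in S$, let $g_v=g_{v,\tau}$ be an automorphism
of $V_v$ that multiplies each $s\in\BB_v$ by a scalar $\gamma$ with
$\log\|\gamma\|_v=\tau\omega_v(s)+O(1)$. For $v\notin S$ let $g_v=1$. From now
on, implied constants are independent of $\tau$.

\begin{lemma}\label{lem_approx}
Assume that $\slo_{\min}V>0$, and let $\Omega_v\subseteq V_v$ $(v\in S)$ be
nonempty open sets. For all large $\tau$, the $\mathscr O_{k,S}$-span of $\BB$
contains an element lying in $g_v\Omega_v$ for every $v\in S$.
\end{lemma}

\begin{proof}
For finite $v\in S$ we may assume that $\Omega_v$ is a coset of an
$\mathscr O_v$-lattice $K_v$. Let $\Lambda$ consist of the elements of the
$\mathscr O_{k,S}$-span of $\BB$ that lie in $g_vK_v$ for all these $v$. By
strong approximation, the conditions at the finite places define a coset of
$\Lambda$. So it suffices to show that the covering radius of the lattice
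$(g_v^{-1})_{v\mid\infty}\Lambda$ in $\prod_{v\mid\infty}V_v$ tends to zero.

The dual lattice for the trace pairing consists of the vectors
$(\ell\circ g_v)_{v\mid\infty}$, where $\ell\colon V\to k$ maps $\Lambda$ into
the inverse different. For such $\ell\ne0$, the contribution of the finite
places to $h_\tau(\ell)$ is bounded above. By Lemma~\ref{lem_min}, the first
minimum of the dual lattice therefore tends to infinity. Its product with the
covering radius is bounded in terms of the rank \cite[Ch.~XI]{Cas}, and the
lemma follows.
\end{proof}

\subsection{Heights and degree of contact}

We use intersection numbers of adelically metrized line sheaves \cite{Zh},
written additively and normalized so as to give absolute heights. Such a sheaf
is \textbf{nef} if its metrics are semipositive and all algebraic points have
nonnegative height. Intersection numbers of nef sheaves are nonnegative
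\cite[\S\,2]{Mor}.

Let $X'$ be a geometrically integral projective variety of dimension $n$ over
$k$, and let $M$ be a line sheaf on $X'$. Let $V\to H^0(X',M)$ be a linear map
whose image generates $M$ and defines a morphism birational onto its image.
Let $\overline M_\tau$ be $M$ with the semipositive metrics
$$\|u\|_v(x)=\|u(x)\|_v\big/\max_{s\in\BB_v}\|(g_vs)(x)\|_v\;.$$
The height of $x$ is then $h_\tau(\ell)+O(1)$, where $\ell$ is evaluation at
$x$. Let $\Sigma_v(m)$ be the largest total weight of a set of monomials of
degree $m$ in $\BB_v$ that gives a basis of the image of
$\operatorname{Sym}^mV$ in $H^0(X',M^m)$. Put
$\Sigma(m)=\sum_{v\in S}\Sigma_v(m)$.

\begin{lemma}\label{lem_chow}
We have
$$\lim_{\tau\to\infty}\frac{\overline M_\tau^{\,n+1}}\tau
  =\lim_{m\to\infty}\frac{(n+1)!\,\Sigma(m)}{m^{n+1}}\;.$$
\end{lemma}

\begin{proof}
Let $F$ be the Chow form of the image of $X'$; it is a polynomial function of
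$n+1$ elements of $V$. By \cite[\S\,4.3]{BGS}, up to $O(1)$ the number
$\overline M_\tau^{\,n+1}$ is the sum over $v$ of the logarithm of the largest
$v$-adic absolute value of a coefficient of $F$ in the coordinates dual to
$g_v\BB_v$. The places outside $S$ contribute a constant. A place $v\in S$
contributes $\tau e_v+O(1)$, where $e_v$ is the largest weight of a monomial of
$F$, the coordinate dual to $s$ having weight $\omega_v(s)$. This is the Chow
weight, and $e_v=\lim(n+1)!\,\Sigma_v(m)/m^{n+1}$ by Mumford's theorem
\cite[Prop.~2.11]{Mum}; see also \cite{EF02}.
\end{proof}

\section{The Faltings--W\"ustholz Nevanlinna constant $\NevFW(\LL,D)$}
\label{sec_fw}

In this section $k$ is any field of characteristic zero.

\subsection{Growth conditions}

Admissibility can be tested on the divisors $E_i$ alone. This is a variant of
Autissier's concavity argument \cite{Aut}, which is used in \cite{RV1} in
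asymptotic form. We give a proof by leading terms.

\begin{proposition}\label{prop_growth}
Let $V\subseteq R_N$ have dimension $>1$, and let $\mu>0$. Then $(N,V,\mu)$ is
admissible if and only if $\deg_iV\ge\mu Nd_i$ for all $i$.
\end{proposition}

\begin{proof}
Necessity follows by applying Definition~\ref{def_old} at the center of
$\ord_{E_i}$.

For sufficiency, put $F=\sum_i(\deg_iV)E_i$. Let $u$ be a valuation of
$k(X)/k$, of any rank. We claim that some basis $\BB$ of $V$ satisfies
\begin{equation}\label{eq_val}
u(\pi^*(\BB)-F)\ge0\;.
\end{equation}
Let $y\in Y$ be the center of $u$. Choose regular parameters $z_1,\dots,z_p$ at
$y$ that include equations for the $E_i$ through $y$. Trivialize $\pi^*\LL$ at
$y$, and expand sections as power series in $z$ over a coefficient field
containing $k$. Order the exponents $a\in\mathbb N^p$ by the value $u(z^a)$,
breaking ties lexicographically. This order refines divisibility, so it is a
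well-ordering. Let $a(s)$ be the least exponent occurring in $s\ne0$. The
section $s$ lies in the ideal generated by its monomials, first in the
completion and hence in $\mathscr O_{Y,y}$. Therefore $u(s)\ge u(z^{a(s)})$.

Choose a basis $\BB$ adapted to the chain of subspaces $\{s:a(s)\ge a\}$. For
$s=\sum_{b\in\BB}c_bb\ne0$ we then have $a(s)=\min\{a(b):c_b\ne0\}$. Suppose
that $E_i$ has equation $z_r$. If $\ord_{E_i}s\ge j$, then $a_r(s)\ge j$, so
$c_b\ne0$ for some $b$ with $a_r(b)\ge j$. Consequently
$$\dim\{s\in V:\ord_{E_i}s\ge j\}\le\#\{b\in\BB:a_r(b)\ge j\}\;.$$
Summing over $j\ge1$ gives $\deg_iV\le\sum_ba_r(b)$, which proves
\eqref{eq_val}.

For fixed $\BB$, condition \eqref{eq_val} defines an open subset of the
Zariski--Riemann space of valuations. That space is quasi-compact, so finitely
many bases suffice. By \cite[Lemma~4.8]{RV1} there is a model $Y'$ of $Y$ on
which each of the corresponding divisors $\pi^*(\BB)-F$ is a difference
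$P_\BB-P'_\BB$ of effective Cartier divisors with disjoint supports. Given
$Q\in Y'$, take $u$ centered at $Q$ and $\BB$ satisfying \eqref{eq_val}. Then
$Q\notin\Supp P'_\BB$. Since $F\ge\mu N\pi^*D$, the triple is admissible.
\end{proof}

\subsection{Products of linear systems}

For nonzero subspaces $V_0,\dots,V_l$ of $R_N$ and $a\in\mathbb N^{l+1}$, write
$V^a=V_0^{a_0}\dotsm V_l^{a_l}$ and $H(a)=\dim V^a$. Let
$\mathbf1=(1,\dots,1)$.

\begin{lemma}\label{lem_hilbert}
As $m\to\infty$, we have $H(a+2\cdot\mathbf1)/H(a)\to1$, uniformly for $a/m$ in
a compact subset of $\RR_{>0}^{l+1}$.
\end{lemma}

\begin{proof}
The multigraded algebra $\bigoplus_aV^a$ is generated by $V_0,\dots,V_l$.
Hence $H(a)$ is a polynomial once all $a_j$ are large. Since $H$ is
nondecreasing in each variable, the top homogeneous part of this polynomial is
nonnegative and nondecreasing on $\RR_{>0}^{l+1}$. Being homogeneous and
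nonzero, it is positive there. The lemma follows.
\end{proof}

\subsection{Proof of part (a) of the Main Theorem}

We must pass from spaces depending on $w$ to a single space. We interpolate
between them using products, and then apply a fixed-point argument of the kind
familiar from the Gale--Nikaido lemma.

\begin{proof}[Proof of part {\rm(a)}]
Let $\Delta$ be the simplex $\{w\in\RR_{\ge0}^q:\sum w_id_i=1\}$, and put
$\gamma=\min_\Delta\theta(\LL,w)$. Thus $\NevFW(\LL,D)=1/\gamma$. If
$(N,V,\mu)$ is admissible, Proposition~\ref{prop_growth} gives
$\gamma\ge\mu/\dim V$. Hence $\Nevbir\ge\NevFW$. It remains to show that
$\Nevbir\le1/c$ whenever $0<c<\gamma$.

Write $\slo_{\min}(V;w)$ for the minimal slope with respect to the weight
functions $w_i\ord_{E_i}$. It is continuous in $w$. For each $w\in\Delta$, a
subspace of maximal slope in a suitable $R_N$ has $\slo_{\min}(V;w)>cN$. By
compactness, there are an open cover $U_1,\dots,U_l$ of $\Delta$ and spaces
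$V_1,\dots,V_l$ such that
$$V_j\subseteq R_N\;,\qquad\slo_{\min}(V_j;w)>cN\quad\text{for }w\in U_j\;.$$
Here we have made $N$ independent of $j$ by taking powers, as
\eqref{eq_product} permits. We may also assume that $V_0:=R_N$ has dimension
$>1$.

Let $\rho_1,\dots,\rho_l$ be a partition of unity subordinate to the cover, and
put $\rho_0=0$. Fix $\epsilon>0$. For a large integer $m$, define
$$a_j(w)=\lfloor m\rho_j(w)\rfloor+\lfloor\epsilon m\rfloor
  \qquad(0\le j\le l)\;.$$
By \eqref{eq_product}, $\slo_{\min}(V^{a(w)};w)\ge cN(m-l)$. Since
$\sum w_id_i=1$, there is an index $i$ with $w_i>0$ for which
\begin{equation}\label{eq_kkm}
\deg_iV^{a(w)}\ge cN(m-l)\,d_i\,H(a(w))\;.
\end{equation}
Let $C_i$ be the closure of the set of $w\in\Delta$ satisfying
\eqref{eq_kkm}. Each face of $\Delta$ is covered by the $C_i$ belonging to its
vertices. By the Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM}, the sets
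$C_1,\dots,C_q$ have a common point $w^*$.

Put $a^*=a(w^*)+\mathbf1$. For each $i$, there is a point $w$ satisfying
\eqref{eq_kkm} and so close to $w^*$ that
$a(w)\le a^*\le a(w)+2\cdot\mathbf1$. The space $V^{a^*}$ contains the product
of $V^{a(w)}$ with a nonzero section, so $\deg_iV^{a^*}\ge\deg_iV^{a(w)}$. By
Lemma~\ref{lem_hilbert},
$$\deg_iV^{a^*}\ge(1-o(1))\,cNm\,d_i\dim V^{a^*}\qquad\text{for all $i$}\;.$$
Now $V^{a^*}$ has dimension $>1$ and lies in $R_{N\sum a_j^*}$, where
$\sum a_j^*\le m+(l+1)(\epsilon m+1)$. Applying
Proposition~\ref{prop_growth} and letting $m\to\infty$, we get
$$\Nevbir(\LL,D)\le\frac{1+(l+1)\epsilon}c\;.$$
Since $l$ does not depend on $\epsilon$, this finishes the proof.
\end{proof}

\section{The absolute Nevanlinna constant $\Nevabs(\LL,D)$}\label{sec_abs}

In this section $k$ is a number field, $X$ is projective and geometrically
integral, and $\LL$ is big.

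\subsection{The upper bound}

\begin{proposition}\label{prop_upper}
We have $\Nevabs(\LL,D)\le\Nevbir(\LL,D)$.
\end{proposition}

\begin{proof}
Let $(x_j)$ be $S$-uniform and let $(N,V,\mu)$ be admissible. By
\cite[Prop.~2.2]{RV2}, there are finitely many bases $\BB$ of $V$ such that
$\max_\BB\lambda_{(\BB),v}\ge\mu N\lambda_{D,v}-O(1)$. Evaluate this at a
conjugate of $x_j$ that satisfies Definition~\ref{def_abs}(2) for the finitely
many divisors involved. In the limit we obtain, for each $v\in S$, a basis
$\BB_v$ with $\alpha_v((\BB_v))\ge\mu N\alpha_v(D)$.

Let $\omega_v$ be the weight function for which $\BB_v$ is adapted and
$\omega_v(s)=\alpha_v((s))$ for $s\in\BB_v$. Let $\ell_j$ be evaluation at
$x_j$, and put $\tau=h_\LL(x_j)$. Averaging over conjugates $x'$, we have
$$h_\tau(\ell_j)=N\tau+\sum_v\avg_{x'}\max_{s\in\BB_v}
 \bigl(\tau\omega_v(s)-\lambda_{(s),v}(x')\bigr)+O(1)\;.$$
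The Weil functions here are bounded below by an $M_k$-constant. So the places
outside $S$ contribute at most $O(1)$, and each maximum is at most $O(\tau)$.
By uniformity, $h_\tau(\ell_j)\le(N+o(1))\tau$. No nonzero section vanishes at
infinitely many $x_j$, so Theorem~\ref{subspace} gives
$$N\ge\slo V\ge\frac{\mu N}{\dim V}\sum_{v\in S}\alpha_v(D)\;.$$
This proves the proposition.
\end{proof}

\subsection{Construction of algebraic points}

For each $v\in S$ let $\omega_v=w_v\ord_{E_v}$, where $E_v$ is one of the $E_i$
and the numbers $w_v\ge0$ are not all zero. In this subsection $\deg$ and
$\slo$ refer to these weight functions. Put
$$\theta=\theta(\LL)=\sup\{(\slo V)/N:0\ne V\subseteq R_N\}\;.$$
This is positive, because $\LL$ is big.

\begin{proposition}\label{prop_points}
Let $\LL$ be nef and big. Fix $\epsilon>0$, a proper closed subset $Z_0$ of
$X$, and a finite set $\mathscr G$ of Cartier divisors on $X$. For all large
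$\tau$ there is a point $x\in X(\kb)\setminus Z_0$ such that
$h_\LL(x)\le(\theta+\epsilon)\tau$ and, for each $v\in S$, a proportion at
least $1-\epsilon$ of the conjugates $x'$ of $x$ satisfy
\begin{equation}\label{eq_good}
\lambda_{G,v}(x')=\tau\omega_v(G)+O(1)\qquad\text{for all }G\in\mathscr G\;.
\end{equation}
\end{proposition}

\begin{proof}
We first reduce to the case in which $\LL$ is very ample. Let $\mathscr A$ be
ample, and choose $c>0$ such that $\LL^c\otimes\mathscr A^{-1}$ has a nonzero
section. For $a>0$, some power $\LL'=(\LL^a\otimes\mathscr A)^b$ is very ample.
Multiplying by powers of the section shows that
$\theta(\LL')\le b(a+c)\theta$, while $ab\,h_\LL\le h_{\LL'}+O(1)$. For large
$a$, the result for $\LL'$ thus implies the result for $\LL$.

So let $\LL$ be very ample. Let $\overline L$ be $\LL$ with the nef metric
given by a basis of $R_1$, and let $h_\LL\ge0$ be the associated height. After
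enlarging $S$, we may assume that $w_{v_0}=0$ for some $v_0\in S$. The point
$x$ will be a common zero of $n$ sections in a linear system of nearly maximal
slope.

\medskip\noindent\emph{Step 1: the linear system.}
For $0<t<\theta$ and $m>0$, put $W^t_m=R_m^{>tm}$. By \eqref{eq_product},
$W^t=k\oplus\bigoplus_{m>0}W^t_m$ is a graded algebra. There is a space
$V_0\subseteq R_{N_0}$ with $\slo_{\min}V_0>tN_0$. Write $m=aN_0+b$ with
$1\le b\le N_0$. Then $W^t_m\supseteq V_0^aR_1^b$ for large $m$, so $W^t_m$
defines a birational map. By Theorem~\ref{fujita}, the limit
$$f(t)=\lim_{m\to\infty}n!\dim W^t_m/m^n$$
exists and is positive. It is a nonincreasing function of $t$.

Suppose that $w_v>0$, and write $E=E_v$. Choose an affine open set
$U\subseteq Y$ meeting $E$, on which $\pi^*\LL$ is trivialized and $E$ has an
equation $z$. If $0\ne s\in R_m$ has order $c$ along $E$, its \textbf{initial
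form} is
$$u^c\,(s/z^c)\big|_E\in k(E)[u]\;,$$
where $u$ is an indeterminate. Let $\gr_vV$ be the $k$-span of the initial
forms of elements of $V$. The initial forms of an adapted basis are a basis of
$\gr_vV$, and initial forms are multiplicative. Since $c=O(m)$, their poles on
$E\times\PP^1$ are bounded by $m$ times a fixed ample divisor. Hence
Theorem~\ref{fujita} applies to $\bigoplus_m\gr_vW^t_m$, which has the same
Hilbert function as $W^t$.

Given $t$ and $0<\eta<1$, we can therefore choose $N$ such that $V:=W^t_N$
defines a birational map and
\begin{equation}\label{eq_gr}
\dim(\gr_vV)^m\ge(1-\eta)\dim W^t_{Nm}
\end{equation}
for all large $m$ and all $v$ with $w_v>0$. Let $X'\to Y$ be the blowing-up of
the base ideal of $V$, and let $M$ be the line sheaf on $X'$ generated by $V$.
Since $\dim(\gr_vV)^m\le\dim V^m\le\dim W^t_{Nm}$, the degree $\delta=(M^n)$
satisfies
\begin{equation}\label{eq_delta}
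(1-\eta)N^nf(t)\le\delta\le N^nf(t)\;.
\end{equation}

We apply Section~\ref{twisted} to $V$, with the weight function at $v_0$
replaced by the constant $-tN$. (The symbols $\deg$ and $\slo$ keep their
previous meaning.) By the definition of $V$, the minimal slope after this shift
is positive. If $w_v>0$, choose $\xi_v\in k_v^*$ with
$\log\|\xi_v\|_v=-\tau w_v+O(1)$, and let $g_v$ multiply $s\in\BB_v$ by
$\xi_v^{-\ord_{E_v}s}$. If $w_v=0$, take $g_v$ to be a scalar. By
Lemma~\ref{lem_min}, $\overline M_\tau$ is nef for large $\tau$.

\medskip\noindent\emph{Step 2: a height estimate.}
We claim that, for a suitable $t$ and all small $\eta$,
\begin{equation}\label{eq_mixed}
\limsup_{\tau\to\infty}
 \frac{\overline M_\tau^{\,n}\cdot\overline L}{\tau\delta}
 <\theta+\frac\epsilon2\;.
\end{equation}
Choose constants $C_v$ with $\omega_v\le C_vm$ on $R_m\setminus\{0\}$, and let
$C=\sum C_v$. Put
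$$\Psi_t(m)=\max_{V'\subseteq R_m}(\deg V'-tm\dim V')
  =\deg W^t_m-tm\dim W^t_m\;.$$

For $w_v>0$, take monomials in $\BB_v$ whose initial forms are a basis of
$(\gr_vV)^m$. They extend to a monomial basis of $V^m$. By \eqref{eq_gr}, they
also extend to an adapted basis of $W^t_{Nm}$ by adding at most
$\eta\dim W^t_{Nm}$ elements. Hence
$\Sigma_v(m)\ge\deg_{\omega_v}W^t_{Nm}-C_v\eta Nm\dim W^t_{Nm}$. On the other
hand, $\Sigma_v(m)\le\deg_{\omega_v}V^m$. The place $v_0$ contributes
$-tNm\dim V^m$. Thus, for large $m$,
\begin{equation}\label{eq_sigma}
\Psi_t(Nm)-C\eta Nm\dim W^t_{Nm}\le\Sigma(m)\le(\theta-t)Nm\dim V^m\;.
\end{equation}
By Lemma~\ref{lem_chow},
\begin{equation}\label{eq_e}
e:=\lim\overline M_\tau^{\,n+1}/\tau\le(n+1)(\theta-t)N\delta\;.
\end{equation}

Let $p$ be a positive integer. The metrized sheaf
$p\overline M_\tau+N\overline L$ arises in the same way from
$V^{\otimes p}\otimes R_1^{\otimes N}$, with the product bases and with weight
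zero on the factors $R_1$. Let $\Sigma'(m)$ and $e'$ be the corresponding
quantities. Put $m'=(p+1)Nm$ and $t'=tp/(p+1)$. The monomials of degree $m$
span a subspace of $R_{m'}$. The weight of such a monomial is $-t'm'$ at $v_0$,
and at any other $v$ it is at most the value of $\omega_v$ on the monomial.
Using \eqref{eq_sigma}, we obtain
\begin{align*}
\Sigma'(m)\le\Psi_{t'}(m')
 &\le\Psi_t(m')+(t-t')m'\dim W^{t'}_{m'}\\
 &\le\Sigma((p+1)m)+C\eta m'\dim W^t_{m'}+tNm\dim W^{t'}_{m'}\;.
\end{align*}
Lemma~\ref{lem_chow} then gives
\begin{equation}\label{eq_eprime}
e'\le(p+1)^{n+1}e
 +(n+1)(p+1)^nN^{n+1}\bigl(C\eta(p+1)f(t)+tf(t')\bigr)\;.
\end{equation}

Since $\overline M_\tau$ and $\overline L$ are nef,
$$(n+1)p^nN\,\overline M_\tau^{\,n}\cdot\overline L
 \le(p\overline M_\tau+N\overline L)^{n+1}-p^{n+1}\overline M_\tau^{\,n+1}\;.$$
Combine this with \eqref{eq_delta}, \eqref{eq_e}, \eqref{eq_eprime}, and
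$(p+1)^{n+1}-p^{n+1}\le(n+1)(p+1)^n$. We find that the left-hand side of
\eqref{eq_mixed} is at most
$$\left(1+\frac1p\right)^n\left((n+1)(\theta-t)
 +\frac{C\eta(p+1)+tf(t')/f(t)}{1-\eta}\right)\;.$$
Choose $t$ close to $\theta$, at a point of continuity of the monotone function
$f$. Then choose $p$ large, and finally $\eta$ small. This proves
\eqref{eq_mixed}. From now on $t$, $\eta$, and $N$ are fixed.

\medskip\noindent\emph{Step 3: the common zeros at each place.}
For each $v\in S$ we construct a nonempty open set
$\Omega_v\subseteq V_v^{\oplus n}$ with the following property. If $\tau$ is
large and $(b_1,\dots,b_n)\in\Omega_v$, then $g_vb_1,\dots,g_vb_n$ have at
least $(1-\eta)\delta$ common zeros in $X'(\overline{k_v})$ that satisfy
\eqref{eq_good}. (This is a finite form of the fact that the Monge--Amp\`ere
measure attached to a divisorial valuation is a point mass; compare
\cite{BJ}.)

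Let $X_0'\subseteq X'$ be a smooth dense open set that maps isomorphically onto
an open subset of $X$ missing $Z_0$ and the supports of all $G\in\mathscr G$.
By Bertini's theorem, a general $b\in V^{\oplus n}$ cuts $X'$ properly at each
stage, and its zero scheme consists of $\delta$ distinct geometric points of
$X'_0$. If $w_v=0$, let $\Omega_v$ be a small neighborhood of such a $b$,
consisting of tuples with the same properties. By the implicit function theorem
over a finite extension of $k_v$, their zeros stay in a compact subset of
$X'_0$. So all of them satisfy \eqref{eq_good}.

Now let $w_v>0$, and use the notation $E$, $U$, $z$ of Step~1. Shrink $U$ so
that each $\pi^*G$ is given on $U$ by a power of $z$. The scheme
$$\mathscr U=\{(y,u,\xi)\in U\times\mathbb G_{\mathrm m}\times\mathbb A^1:
  z(y)=\xi u\}$$
is smooth over $\mathbb A^1$. Its fiber is $U\setminus E$ for $\xi\ne0$, and
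$(E\cap U)\times\mathbb G_{\mathrm m}$ for $\xi=0$. For $s\in\BB_v$ of order
$c$ along $E$, let $\hat s$ be the regular function $u^c\,(s/z^c)(y)$ on
$\mathscr U$, and extend $s\mapsto\hat s$ linearly. On the fiber over $\xi_v$
we have $\hat s=g_vs$.

On the fiber over $0$, the $\hat s$ for $s\in\BB_v$ are the initial forms. They
define a rational map whose image has homogeneous coordinate ring
$\bigoplus_m(\gr_vV)^m$. By \eqref{eq_gr} and \eqref{eq_delta}, this image has
dimension $n$ and degree at least $(1-\eta)\delta$. So, for general $b$, the
equations $\hat b_1=\dots=\hat b_n=0$ have at least $(1-\eta)\delta$
nondegenerate solutions on this fiber at which not all $\hat s$ vanish.

Let $K$ be a finite extension of $k_v$ over which these solutions are defined.
By the implicit function theorem, they persist for all tuples in a small
neighborhood $\Omega_v$ of $b$ and all small $\xi$. They remain distinct, not
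all $\hat s$ vanish at them, and $(y,u)$ stays in a compact subset of
$U(K)\times K^*$. Take $\xi=\xi_v$. We obtain distinct points $y$ outside the
base locus of $V$, and hence points of $X'$. At these points
$-\log\|z(y)\|_v=\tau w_v+O(1)$, which gives \eqref{eq_good}.

\medskip\noindent\emph{Step 4: choice of the point.}
Shrink each $\Omega_v$ to a product of $n$ open sets, and apply
Lemma~\ref{lem_approx} $n$ times. For large $\tau$ we obtain $s_1,\dots,s_n$ in
the $\mathscr O_{k,S}$-span of $\BB$ with
$(s_1,\dots,s_n)\in g_v\Omega_v$ for all $v\in S$. By the condition at $v_0$,
they cut $X'$ properly at each stage, and their zero scheme $Z$ consists of
$\delta$ distinct geometric points of $X_0'$.

As sections of $\overline M_\tau$, they have sup norm $O(1)$ at the places in
$S$ and at most $1$ elsewhere. We now use the induction formula for
intersection numbers \cite{BGS,CLT}. Cutting by $s_r$, in place of one factor
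$\overline M_\tau$, changes the intersection number by the sum over $v$ of the
integrals of $\log\|s_r\|_v$ against positive measures of total mass
$(M^{n-1}\cdot\LL)$. Therefore
$$\sum_{x\in Z(\kb)}h_\LL(x)\le\overline M_\tau^{\,n}\cdot\overline L+O(1)
  \le\left(\theta+\frac\epsilon2\right)\tau\delta$$
for large $\tau$, by \eqref{eq_mixed}.

For $x\in Z(\kb)$, let $\beta(x)$ be the sum over $v\in S$ of the proportion of
conjugates of $x$ that are not among the zeros found in Step~3. The mean of
$\beta$ over $Z(\kb)$ is at most $\eta\,\#S$. So some $x\in Z(\kb)$ satisfies
$$\frac{h_\LL(x)}\tau+\eta^{-1/2}\beta(x)
  \le\theta+\frac\epsilon2+\eta^{1/2}\,\#S\;.$$
Both terms on the left are nonnegative. If $\eta$ was chosen small enough, then
$h_\LL(x)\le(\theta+\epsilon)\tau$ and $\beta(x)\le\epsilon$.
\end{proof}

\subsection{Proof of part (b) of the Main Theorem}

\begin{proof}
By part (a), there is a point $w\in\Delta$ with
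$\theta:=\theta(\LL,w)=1/\Nevbir(\LL,D)$. Let $\#S\ge q$, and choose distinct
places $v_1,\dots,v_q\in S$. Put $\omega_{v_i}=w_i\ord_{E_i}$, and put
$\omega_v=0$ at the other places of $S$. Then $\sum_v\omega_v(D)=1$.

There are only countably many Cartier divisors and closed subsets of $X$.
Applying Proposition~\ref{prop_points} to more and more of them, with
$\epsilon\to0$, we obtain points $x_j$ and numbers $\tau_j\to\infty$ with the
following properties. Each proper closed subset contains only finitely many
$x_j$. We have $h_\LL(x_j)\le(\theta+o(1))\tau_j$. Finally, for each $G$ and
each $v\in S$, a proportion $1-o(1)$ of the conjugates of $x_j$ satisfy
$\lambda_{G,v}=(\omega_v(G)+o(1))\tau_j$.

Since $D$ is effective, it follows that
$h_D(x_j)\ge m_S(x_j,D)-O(1)\ge(1-o(1))\tau_j$. Since $\LL$ is big,
$h_\LL(x_j)/\tau_j$ is therefore bounded below by a positive constant for
large $j$. Pass to a subsequence on which it tends to some
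$\theta'\in(0,\theta]$. This subsequence is $S$-uniform, with
$\alpha_v=\omega_v/\theta'$. Hence
$$\sum_{v\in S}\alpha_v(D)=\frac1{\theta'}\ge\Nevbir(\LL,D)\;.$$
By Proposition~\ref{prop_upper}, equality holds.
\end{proof}

\section{Some applications}\label{apps}

We return to an arbitrary field of characteristic zero.

\medskip\noindent{\bf Application 1}.
Let $0\ne V\subseteq R_N$, possibly with base points. Let $X_V$ be the closure
of the image of the associated rational map, and let $\kappa(V)=\dim X_V$. A
\textbf{system of parameters} in $V$ is a family of $\kappa(V)+1$ elements of
$V$ that, as linear forms, have no common zero on $X_V$.

\begin{theorem}\label{thm_sop}
Let $c>0$. Suppose that for each $w\in\Delta$ there are an integer $N$, a
nonzero space $V\subseteq R_N$, and systems of parameters $\BB_1,\dots,\BB_q$
in $V$ such that
$$\sum_iw_i\ord_{E_i}(\BB_i)\ge\frac{(\kappa(V)+1)N}c\;.$$
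Then $\Nevbir(\LL,D)\le c$.
\end{theorem}

\begin{proof}
We use a standard count; for $\PP^n$, see \cite[Prop.~3.5]{RW}. Write
$\kappa=\kappa(V)$. The ring $\bigoplus_mV^m$ is a finite module over the
polynomial ring $k[\BB_i]$. Choose a maximal independent family of homogeneous
elements of this module. The quotient by their span is a torsion module. So
their products with monomials in $\BB_i$ give $(1-o(1))\dim V^m$ linearly
independent elements of $V^m$. In these products, each member of $\BB_i$ has
mean exponent $m/(\kappa+1)+O(1)$. Thus
$$\frac{\deg_iV^m}{m\dim V^m}\ge\frac{\ord_{E_i}(\BB_i)}{\kappa+1}-o(1)\;.$$
It follows that $\theta(\LL,w)\ge1/c$ for all $w\in\Delta$. Now apply part (a)
of the Main Theorem.
\end{proof}

\begin{proof}[Proof of the inequalities in Corollary~\ref{cor_ef}]
Let $(N,\mu)$ be a pair as in the definition of $\NevEF$. Then $R_N$ is base
point free, and $\kappa(R_N)=n$ because $\LL$ is big. At the center of
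$\ord_{E_i}$, the definition provides a system of parameters $\BB_i$ in $R_N$
with $\ord_{E_i}(\BB_i)\ge\mu Nd_i$. Theorem~\ref{thm_sop} gives
$\Nevbir\le(n+1)/\mu$, which proves the first inequality.

Next let $(N,V,\mu)$ be admissible. Finitely many bases suffice to dominate
$\mu ND$. By \cite[Lemma~4.8]{RV1}, we may pass to a model on which the
divisors of their members are totally ordered near each point. Near a given
point, some member $s$ then satisfies $(s)\ge(\mu/\dim V)ND$. Choose $a>0$ such
that $R_{aN}$ is base point free. The section $s^a$ and $n$ general elements of
$R_{aN}$ have no common zero. They are linearly independent, since otherwise
$(\LL^n)=0$. So the pair $(aN,\mu/\dim V)$ occurs in the definition of
$\NevEF$. This proves the second inequality.
\end{proof}

\noindent{\bf Application 2}.
We prove Corollary~\ref{cor_convex}. On a common log resolution of $D$ and
$D'$, the constant $\NevFW(\LL,\cdot)$ is a supremum of linear functions of the
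coefficients $d_i$. It is therefore subadditive. Applying \eqref{eq_product} to
powers of subspaces of maximal slope gives
$$\theta(\LL\otimes\LL',w)\ge\theta(\LL,w)+\theta(\LL',w)\;.$$
Taking minima over $\Delta$ yields the second inequality for $\NevFW$. Both
assertions now follow from part (a) of the Main Theorem.

\medskip\noindent{\bf Application 3}.
Let $H_1,\dots,H_q$ be hyperplanes in general position in $\PP^n$, with
$q\ge n+1$. Let $\LL=\mathscr O(1)$ and $D=\sum d_iH_i$, where
$d_1\ge\dots\ge d_q\ge0$ and $d_1>0$. We show that
$$\Nevbir(\LL,D)=d_1+\dots+d_{n+1}\;,\qquad\NevEF(\LL,D)=(n+1)d_1\;.$$
This will complete the proof of Corollary~\ref{cor_ef}.

Taking $V=R_1$ gives $\Nevbir(\LL,\sum H_i)\le n+1$. Taking the line spanned by
an equation of $H_i$ in Definition~\ref{def_fw} gives $\Nevbir(\LL,H_i)\le1$.
Since
$$D\le d_{n+1}\sum_{i=1}^qH_i+\sum_{i=1}^n(d_i-d_{n+1})H_i\;,$$
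Corollary~\ref{cor_convex} gives the upper bound for $\Nevbir$. For the lower
bound, let $H_1,\dots,H_{n+1}$ be the coordinate hyperplanes. Any
$V\subseteq R_N$ has a basis with distinct leading monomials. As in
Proposition~\ref{prop_growth}, $\deg_iV$ is at most the total exponent of the
$i$th coordinate in these monomials. So
\begin{equation}\label{eq_coord}
\deg_1V+\dots+\deg_{n+1}V\le N\dim V\;.
\end{equation}
Now take $w_i=1$ for $i\le n+1$ and $w_i=0$ otherwise.

Among $n+1$ forms without a common zero, at most one vanishes on $H_1$. Hence
$\mu\le1/d_1$ in the definition of $\NevEF$. This value is attained with $N=1$,
by taking equations of $n+1$ of the $H_i$ that include all those through the
given point.

\section{An example in which $\LL$ is not big}\label{example}

Let $X=\PP^1\times\PP^1$ and $\LL=\mathscr O(1,0)$. Let $x,y$ be coordinates on
the first factor, and let $D=(x)+(y)$. For $N\ge2$, the family
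$\BB=\{x^N,x^{N-1}y,y^N\}$ spans a base-point-free space of dimension
$3=\dim X+1$, and $(\BB)\ge(2N-1)D$ away from $y=0$. Interchanging $x$ and $y$
covers the rest of $X$. Letting $N\to\infty$, we get $\NevEF(\LL,D)\le3/2$. On
the other hand, \eqref{eq_coord} for $\PP^1$ and
Proposition~\ref{prop_growth} give $\Nevbir(\LL,D)\ge2$.

So Theorem B fails if bigness is omitted. In the proof of
\cite[Prop.~3.12]{RV2}, the bases are treated as having one more element than
the dimension of the image of $X$, which requires this image to have dimension
$\dim X$. The applications in \cite{RV2} use ample line sheaves and are
unaffected. Theorem~\ref{thm_sop} and part (a) of the Main Theorem hold without
bigness.

\end{document}
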